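# Eternal mean curvature flows of tori in all nearly round three-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that every riemannian metric over $\mathbb S^3$ sufficiently close to the round metric, including the round metric itself, carries a non-trivial, smooth, eternal mean curvature flow of embedded tori. We determine all such flows of bounded area and curvature. When these are all static, we construct instead a spiralling flow whose area grows linearly in backward time.

## 1 - Introduction.

**1.1 - Eternal mean curvature flows.** Let $h$ be a riemannian metric over $\mathbb S^3$. By a *flow* we mean a smooth family $(\Sigma_t)$ of immersed tori indexed by an interval. We write $\nu$, $V$, $A$ and $H=\mathrm{Tr}(A)$ for its unit normal, normal velocity, second fundamental form and mean curvature. It is a *mean curvature flow* when $V+H=0$. It is *eternal* when the interval is $\mathbb R$, and *trivial* when $\Sigma_t$ does not depend on $t$. We denote by $g$ the round metric of unit curvature, and we give spaces of metrics the $C^\infty$ topology.

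Building on the work [23] of White, Magaño and Smith prove in [18]

**Theorem 1.1.1, Magaño & Smith (2020).** *For generic $u\in C^\infty(\mathbb S^3)$ there is $\epsilon(u)>0$ such that $(\mathbb S^3,e^{2su}g)$ carries a non-trivial eternal mean curvature flow of tori whenever $0<|s|<\epsilon(u)$.*

To our knowledge, this has remained the best existence result for smooth eternal flows of tori in nearly round spheres. Chen and Gaspar [7] and Chen [6] connect Clifford hypersurfaces to equators in round spheres, but their flows are weak solutions which change topology. Mramor and Payne [20] construct eternal flows out of minimal hypersurfaces of euclidean space. Chu and Li [10] and Li and Wang [16] construct minimal tori for metrics of positive Ricci curvature, but not flows between them.

Theorem 1.1.1 concerns only conformal perturbations in generic directions, of a size depending on the direction, and it excludes $g$. We remove all of these restrictions.

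**Theorem 1.1.2.** *There is a neighbourhood $\mathcal U$ of $g$ such that, for every $h\in\mathcal U$, $(\mathbb S^3,h)$ carries a non-trivial eternal mean curvature flow of embedded tori with uniformly bounded second fundamental form.*

**Remark:** Theorem 1.1.2 follows from Theorems 1.2.1 and 1.3.1, below. We do not know whether it extends to all metrics of positive Ricci curvature.

**1.2 - Bounded flows.** We call an eternal mean curvature flow of embedded tori *bounded* when both its area and its second fundamental form are uniformly bounded. Every flow counted by the Morse complex of the area functional over embedded tori is of this type. Let $\mathcal A_h$ be the set of all time slices of bounded flows for $h$. Let $\mathrm{CL}\cong\mathbb{RP}^2\times\mathbb{RP}^2$ be the space of Clifford tori.

**Theorem 1.2.1.** *For all $h$ near $g$ there is a homeomorphism $\mathrm{CL}\to\mathcal A_h$ which sends each Clifford torus to a normal graph over itself. The graph functions tend to zero in $C^\infty$, uniformly over $\mathrm{CL}$, as $h\to g$.*

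We call $h$ *exceptional* when every element of $\mathcal A_h$ is minimal. Non-trivial bounded flows thus exist precisely when $h$ is not exceptional, and in particular whenever $h$ has only countably many embedded minimal tori. The round metric is exceptional, so that bounded flows cannot yield Theorem 1.1.2. We do not classify the exceptional metrics. For minimal spheres, Ambrozio, Marques and Neves [1] show that the analogous class is very large.

**1.3 - Spiral flows.** The main part of this paper proves

**Theorem 1.3.1.** *Every exceptional metric sufficiently close to $g$ carries an eternal mean curvature flow of embedded tori, with uniformly bounded second fundamental form, whose area is comparable to $|t|$ as $t\to-\infty$.*

For $h=g$ the flow is the Hopf lift of a closed, embedded, eternal curve shortening flow in $\mathbb S^2$. This curve consists of two double spirals, one centred at each pole, which are joined along the equator and unwind as $t$ increases. By contrast, Bryan and Louie [4] show that convex ancient solutions in $\mathbb S^2$ are round circles.

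The spirals are rotating solitons, as studied in [11] and [15] (see also [19] for solitons in spheres). Compact ancient solutions modelled on the planar Yin-Yang spiral are constructed in [5] and [24]. Our gluing resembles the merging of fronts studied by Hamel and Nadirashvili [13], and we use exponential weights in the manner of Sattinger [22].

Two difficulties arise in passing to other metrics. The soliton must be shown to be hyperbolic under non-symmetric perturbations, which we do in Chapter 3. The perturbed flow must also avoid the five unstable directions of the Clifford torus. We control two of these by Jacobi fields in Chapter 4, and the other three by the Borsuk-Ulam theorem in Chapter 5. Our conventions for norms are collected in Appendix A.

## 2 - Flows near the space of Clifford tori.

**2.1 - General definitions.** We parametrise $\mathbb S^3\subseteq\mathbb C^2$ by
$$(x,y,r)\mapsto\big(\sin(\pi/4+r)e^{i(y+x)},\ \sin(\pi/4-r)e^{i(y-x)}\big),\qquad |r|\le\pi/4,$$
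so that
$$g=dr^2+\cos^2(2r)\,dx^2+(dy+\sin(2r)\,dx)^2.\tag{2.1}$$
The Clifford torus $T_0:=\{r=0\}$ has metric $dx^2+dy^2$. We denote by $e[f]$ the graph $\{r=f(x,y)\}$. Isometries preserving a surface act on functions over it through their action on graphs.

For a metric $k$ near $g$, the family $e[f_t]$ is a mean curvature flow if and only if $\partial_tf=Q(k,f)$, for a certain quasilinear elliptic operator $Q$. The linearisation of $Q(g,\cdot)$ at $0$ is $\Delta+4$, with eigenvalues $4-2(m^2+n^2)$, $m,n\in\mathbb Z$. Its kernel $K$ consists of the normal components of Killing fields. The sum of its positive eigenspaces is
$$E=\mathbb R\oplus E_1,\qquad E_1:=\langle\cos(y\pm x),\ \sin(y\pm x)\rangle .$$
Let $\pi_0$ and $\pi_+$ be the $L^2$ projections onto $K$ and $E$.

**2.2 - Moving graphs.** Let $\mathfrak k\subseteq\mathfrak{so}(4)$ be the orthogonal complement of the Lie algebra of the stabiliser of $T_0$. For $\zeta\in\mathfrak k$, let $B(f)\zeta$ be the function $(dr-df)(\zeta)$, evaluated along $e[f]$. Then $B(0):\mathfrak k\to K$ is an isomorphism.

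If $M(t)\in\mathrm{SO}(4)$ satisfies $\dot M=M\zeta$, then $M(t)e[f_t]$ is a mean curvature flow for $h$ if and only if $\partial_tf=Q(M^*h,f)-B(f)\zeta$. We determine $\zeta$ by requiring that $\pi_0\partial_tf=-\pi_0f$, that is,
$$\zeta=(\pi_0B(f))^{-1}\pi_0\big(Q(M^*h,f)+f\big).$$
This yields a system
$$\partial_tf=(\Delta+4-\pi_0)f+N(M^*h,f),\qquad \dot M=M\zeta(M^*h,f),\tag{2.2}$$
where $N$ and $\zeta$ are smooth, $N(g,f)=O(\|f\|^2)$ and $\zeta(g,0)=0$.

**Lemma 2.2.1.** *There is $\epsilon>0$ such that the following hold for all $h$ near $g$.*

*(1) For all $M_0\in\mathrm{SO}(4)$, (2.2) has a unique solution over $\mathbb R$ with $M(0)=M_0$ and $\|f\|_{2,\theta}\le\epsilon$. It depends continuously on $M_0$, and $f\to0$ uniformly as $h\to g$.*

*(2) For all small $f_-\in C^{2,\theta}(T_0)\cap\mathrm{Ker}(\pi_+)$, (2.2) has a unique solution over $[0,\infty[$ with $M(0)=\mathrm{Id}$, $(1-\pi_+)f_0=f_-$ and $\|f\|_{2,\theta}\le\epsilon$. The function $S(h,f_-):=\pi_+f_0$ is continuous, and is equivariant under the stabiliser of $T_0$. Furthermore, $S(g,\cdot)$ is smooth and vanishes together with its derivative at $0$.*

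**Proof:** We use the Lyapunov-Perron method (see [14]). The spectrum of $\Delta+4-\pi_0$ avoids $]-1,2[$. In both cases, the inhomogeneous linear problem therefore has a bounded solution operator, for the unweighted parabolic Hölder norms and also for the weight $e^{|t|/2}$.

Consider the space of $C^1$ paths $M$ with the given initial value and $|\dot M|\le1$, with distance
$$\sup_t e^{-|t|/2}\big(|M_1-M_2|+|\dot M_1-\dot M_2|\big).$$
For each such path, the contraction principle gives a unique small solution $f[M]$ of the first equation. The dependence of $N$ and $\zeta$ on $M$ has Lipschitz constant tending to zero as $h\to g$. By the weighted estimate, the same holds for $f[M]$, and thus for $\zeta[M]:=\zeta(M^*h,f[M])$, in the weighted norms.

Let $\tilde M$ solve $\partial_t\tilde M=\tilde M\zeta[M]$ with the given initial value. Since
$$\partial_t(\tilde M_1\tilde M_2^{-1})=\tilde M_1\big(\zeta[M_1]-\zeta[M_2]\big)\tilde M_2^{-1},$$
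the map $M\mapsto\tilde M$ is a contraction. This proves existence, uniqueness and continuity, and equivariance follows from uniqueness. When $h=g$ the first equation does not involve $M$, and the last assertion follows from the implicit function theorem. $\square$

**2.3 - The classification of bounded flows.** We use two known results. Every embedded minimal torus in $(\mathbb S^3,g)$ is a Clifford torus (Brendle [3]). Embedded minimal surfaces of fixed genus, for metrics converging smoothly to $g$, subconverge smoothly with multiplicity one (Choi and Schoen [8]). Consequently, as $h\to g$, all embedded minimal tori of $h$ approach $\mathrm{CL}$ uniformly.

**Proof of Theorem 1.2.1:** The solutions of Lemma 2.2.1(1) are bounded flows. They satisfy $\pi_0f=0$, since $\pi_0 f$ is a bounded solution of $\partial_t\pi_0f=-\pi_0f$. By uniqueness, the slice $M_0e[f_0]$ depends only on $M_0T_0$.

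By the implicit function theorem, every torus near $\mathrm{CL}$ can be written as $Me[f]$ with $f$ small and $\pi_0f=0$, uniquely up to the stabiliser of $T_0$. We thus obtain an injection $\mathrm{CL}\to\mathcal A_h$. By parabolic regularity it is continuous and has the stated limit as $h\to g$.

To prove surjectivity, let $(\Sigma_t)$ be a bounded flow. Along any sequence $t\to\pm\infty$ it subconverges to a minimal immersion, which by the maximum principle covers an embedded surface. This surface is two-sided and $\Sigma_t$ is connected and embedded, so the covering is trivial. The limits are therefore close to $\mathrm{CL}$, and the total loss of area along the flow tends to zero as $h\to g$.

We claim that $\Sigma_t$ is uniformly close to $\mathrm{CL}$ as a $C^3$ graph. Otherwise there are metrics $h_n\to g$ and bounded flows whose $C^3$ distance from $\mathrm{CL}$ first reaches some fixed small $\epsilon'>0$ at time $0$. A subsequence converges smoothly over $]-\infty,0]$ to a mean curvature flow for $g$ of constant area. This is an embedded minimal torus at distance $\epsilon'$ from $\mathrm{CL}$, contradicting Brendle's theorem.

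We may thus write $\Sigma_t=M(t)e[f_t]$ with $f$ small, $\pi_0f=0$ and $M^{-1}\dot M\in\mathfrak k$. This pair solves (2.2), and the result follows by uniqueness. $\square$

## 3 - Spiral flows in the round sphere.

**3.1 - The rotating soliton.** By (2.1), the quotient of $\mathbb S^3$ by the Hopf action $y\mapsto y+y_0$ is the sphere $\mathbb S^2$ of curvature $4$. It has metric $dr^2+\cos^2(2r)dx^2$, with $x\in\mathbb R/\pi\mathbb Z$, and *poles* at $r=\pm\pi/4$. Let $G$ be the compact group generated by the Hopf action and the isometries
$$\sigma(x,y,r):=(x+\pi/2,y+\pi/2,r),\qquad \iota(x,y,r):=(-x,y,-r).$$

The preimage of a curve of curvature $\kappa$ is a flat surface with $H=-\kappa$ and $|A|^2=\kappa^2+2$ (see [21]). Curve shortening flows thus lift to mean curvature flows.

The linearisation of $V+H$ under normal variations of any flow in $(\mathbb S^3,g)$ is
$$\mathcal L:=\partial_t-\Delta-|A|^2-2,$$
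where $\partial_t$ is the normal time derivative. Along the lift of a closed curve shortening flow we have $\mathcal LH=0$ and, for all functions $J$ and $\varphi$,
$$\frac{d}{dt}\int J\varphi=\int J(\partial_t\varphi+\Delta\varphi+4\varphi)+\int(\mathcal LJ)\varphi.\tag{3.1}$$

For large $v$, denote
$$X:=-v\partial_x,\qquad \beta:=v\sin(2r),\qquad c:=\big(v-\sqrt{v^2-16}\big)/2,$$
so that $0<c<1$ and $cv=c^2+4$. Orient $\mathbb S^2$ so that $2X$ is the positive quarter-turn of $\nabla\beta$.

Let $\gamma(s)$, $s\in\mathbb R$, be a unit speed curve with $\gamma(0)$ the north pole, whose curvature $\kappa$ equals the normal component of $X$. Its images under the flow of $X$ move by curve shortening, and $\gamma(-s)=\sigma\gamma(s)$. Let $\alpha$ be the tangential component of $X$. Since $\mathrm{Hess}(\beta)$ is $-4\beta$ times the metric,
$$\alpha'=\kappa^2,\qquad\kappa'=-\alpha\kappa-2\beta,\qquad\beta'=2\kappa,\qquad\alpha^2+\kappa^2+\beta^2=v^2,\tag{3.2}$$
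with initial value $(\alpha,\kappa,\beta)=(0,0,v)$. Note that $\alpha$ is odd and increasing.

**Lemma 3.1.1.** *For all sufficiently large $v$,*

*(1) $\alpha(s)\ge\sqrt v/C$ for $s\ge1/\sqrt v$, where $C$ does not depend on $v$;*

*(2) $\beta>0$ and $\beta'<0$ for $s>0$, and $(\alpha,\kappa,\beta)\to(v,0,0)$ as $s\to\infty$; and*

*(3) after a rotation, $\gamma(]0,\infty[)$ lifts to the graph of a function $\rho:\,]-\infty,x_0[\,\to\,]0,\pi/4[$ with $\rho'>0$. Along it $s=-x+O(1)$, and $\rho(x)=e^{cx}+O(e^{2cx})$ as $x\to-\infty$.*

**Proof:** As functions of $\sqrt v\,s$, the quantities $(a,k,b):=(\alpha/\sqrt v,\kappa/\sqrt v,\beta/v)$ solve
$$a'=k^2,\qquad k'=-ak-2b,\qquad b'=2k/v.$$
As $v\to\infty$ they converge over $[0,1]$ to a solution with $b=1$ and $a(1)>0$. This proves (1), and shows that $q:=-\beta'/\beta$ is $O(v^{-1/2})$ over $[0,1/\sqrt v]$.

By (3.2), $q'=q^2-\alpha q+4$. Since $\alpha>5$ for $s\ge1/\sqrt v$, we have $0<q<1$ for all $s>0$. Since $q'\ge4-vq$, $q$ stays away from zero for large $s$. It follows that $\beta$ and $\kappa=-q\beta/2$ tend to $0$, that $\alpha\to v$, and that $q\to c$. This proves (2).

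Near $(v,0,0)$, eliminating $\alpha$ gives a planar system with eigenvalues $-c$ and $c-v$ and cubic non-linearity. Since $q\to c$, it follows that $\beta=C'e^{-cs}+O(e^{-3cs})$ with $C'>0$. Finally,
$$dx/ds=-v\alpha/(v^2-\beta^2)$$
is negative for $s>0$, is bounded near $0$, and equals $-1+O(e^{-2cs})$ for large $s$. This proves (3). $\square$

**3.2 - Hyperbolicity.** The preimage of $\gamma$ is a flat cylinder. In this section only, $y$ denotes its fibre coordinate, chosen to be constant along horizontal lifts of $\gamma$. The tangential part of $X$ is then $\alpha\partial_s-\beta\partial_y$. In the frame rotating with $X$, (3.2) gives $\mathcal L=\partial_t-L$, where
$$Lf=\partial_s(\partial_sf+\alpha f)+\partial_y^2f-\beta\partial_yf+4f.$$
Denote $U(s):=\int_0^s\alpha$, and observe that $Le^{-U}=4e^{-U}$.

We call $(\lambda,p)$ *admissible* when it is one of $(1,1)$, $(5,1)$ or $(0,11/10)$. In each case,
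$$p^2c^2-pcv+4<\lambda.\tag{3.3}$$

**Lemma 3.2.1.** *For all sufficiently large $v$ and all admissible $(\lambda,p)$, if $Lf=zf$ with $\mathrm{Re}(z)=\lambda$ and $f=O(e^{-pc|s|})$, then $f=0$.*

**Proof:** Let $\|\cdot\|$ be the $L^2$ norm of the probability measure $\mu$ proportional to $e^{-U}ds$. In this proof, constants do not depend on $v$.

By Lemma 3.1.1(1), $\int_s^\infty e^{-U}\le Cv^{-1/2}e^{-U(s)}$ for $s\ge0$. Integrating by parts over each half-line and applying the Cauchy-Schwarz inequality yields
$$\|Z-Z(0)\|\le Cv^{-1/2}\|Z'\|\tag{3.4}$$
for all $Z\in H^1(\mu)$. Applying this to $s$ and then to $s^2$ gives $\|s^2\|\le C/v$. Since $\beta''=-\alpha\beta'-4\beta\ge-4v$, we have $0\le v-\beta\le2vs^2$, and so
$$\|v-\beta\|\le C.\tag{3.5}$$

We may suppose that $f=e^{iny}F(s)$. The coefficients of the ordinary differential equation satisfied by $F$ converge at infinity. The limiting equation has solutions $e^{-m|s|}$ with $m^2-vm+4-n^2=z$. By (3.3), one root has real part less than $pc$, and the other has real part greater than $v/2$. The hypothesis on $f$ selects the second root, so that $Z:=e^UF$ lies in $H^1(\mu)$. It satisfies
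$$Z''-\alpha Z'+\ell Z-i\big(n\beta+\mathrm{Im}(z)\big)Z=0,\qquad \ell:=4-n^2-\lambda.\tag{3.6}$$

Pairing (3.6) with $Z$ gives $\|Z'\|^2=\ell\|Z\|^2$. If $\ell<0$, then $Z=0$. If $\ell=0$, then $|n|=2$ and $Z$ is constant, and it vanishes by (3.6) because $\beta$ is not constant.

Otherwise $|n|\le1$ and $2\le\ell\le4$. Write $Z=a+Z_0$, where $a$ is constant and $Z_0$ has mean zero. Pairing (3.6) with $a-Z_0$ and taking real parts gives
$$\|Z'\|^2+\ell|a|^2-\ell\|Z_0\|^2\le2|a|\left|\int(\beta-v)Z_0\,d\mu\right|.$$
By (3.4) and (3.5),
$$2|a|^2+(v/C-4)\|Z_0\|^2\le C|a|\,\|Z_0\|.$$
For large $v$ this forces $Z=0$. $\square$

We now fix $v$, and allow all constants to depend on it.

**Lemma 3.2.2.** *For admissible $(\lambda,p)$, the operator $\partial_t-L$ has a bounded right inverse from $C^{0,\theta}$ to $C^{2,\theta}$ over all of space-time, with respect to the weight $e^{\lambda t}/\cosh(pcs)$.*

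**Proof:** Conjugating by the weight gives $\partial_t-L'$, where $L'$ is the flat laplacian plus lower order terms with bounded smooth coefficients. This operator is sectorial over the space of bounded continuous functions ([17], Chapter 3).

By (3.3), its zeroth order coefficient has a negative limit at infinity. We may therefore write $L'=L''+W$, where $W$ is a compactly supported function and the zeroth order coefficient of $L''$ is at most $-\epsilon<0$. By the maximum principle, $z-L''$ is invertible for $\mathrm{Re}(z)>-\epsilon$. The operator $W(z-L'')^{-1}$ is compact, and is small for large real $z$. By the analytic Fredholm theorem, the spectrum of $L'$ in this half-plane consists of eigenvalues.

By Lemma 3.2.1, the spectrum thus avoids the imaginary axis. For such a sectorial operator, the equation $(\partial_t-L')f=F$ has a unique bounded solution over $\mathbb R$ for every bounded continuous $F$, with $\sup|f|\le C\sup|F|$ ([17], Section 4.4). The result follows by the interior Schauder estimates. $\square$

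**3.3 - Approximate flows.** Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ over $]-\infty,-3/4]$ and to $1$ over $[-1/2,\infty[$. For $t\ll0$ and $|x|<x_0+v|t|$, define
$$u(x,t):=\chi\Big(\frac{x}{v|t|}\Big)\rho(x+vt)-\chi\Big(\frac{-x}{v|t|}\Big)\rho(-x+vt).$$
We call the graph of $u(\cdot,t)$ and its image under $\sigma$ the two *strands*. Each joins the two poles, and together they form a smooth, closed, $G$-invariant curve $\Gamma^*_t$ of length $4v|t|+O(1)$. This curve coincides with the rotating soliton near the north pole, and with its image under $\iota$ near the south pole. It passes through the antipodal points
$$P:=(0,0),\qquad P':=(\pi/2,0),$$
which are the fixed points of $\iota$. We denote its lift by $\Sigma^*_t$.

Let $\hat x$ be equal to $x$ over the first strand and to $x-\pi/2$ over the second. Define
$$w:=e^{cvt}\cosh(c\hat x),\qquad \chi_N:=\chi(\hat x/v|t|).$$
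The function $w$ and its integral over $\Sigma^*_t$ are uniformly bounded, and $H=O(w)$. Since $4<cv<5$,
$$e^t\le w^{1/5}.\tag{3.7}$$

Where $w$ is small, Lemma 3.1.1 gives
$$u=2e^{cvt}\sinh(cx)+O(w^2),\tag{3.8}$$
and the leading term solves $\partial_tu=\partial_x^2u+4u$. Thus $V+H=O(w^2)$. This error vanishes unless $|\hat x|\le3v|t|/4$, and in that region $w\le e^t$. Hence, over $\Sigma^*$,
$$V+H=O(e^tw).\tag{3.9}$$

**Lemma 3.3.1.** *There is $\epsilon_0>0$ such that, for $t\ll0$, the normal exponential map of $\Sigma^*_t$ is injective over the vectors of length at most $\epsilon_0w$.*

**Proof:** We have $\partial_xu\ge w/C$. The sheets of $\Gamma^*_t$ above a given $x$ lie at heights $u(x+n\pi/2,t)$, $n\in\mathbb Z$. They are therefore ordered, and each is at vertical distance at least $w/C$ from the others. Where $w$ is small their slopes are bounded. Where $w$ is bounded below, $\Gamma^*_t$ consists of congruent copies of a fixed compact embedded piece of $\gamma$.

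Thus $\Gamma_t^*$ meets the ball of radius $w/C'$ about each of its points in a single arc. Since its curvature is bounded, the result follows. $\square$

Given $T\gg0$, we denote $\tau:=t+T$. We write $\|\cdot\|_{\lambda,p}$ for the Hölder norms over $\{t\le-T\}$ with weight $e^{\lambda\tau}w^p$.

**Lemma 3.3.2.** *There are $\epsilon_0$, $T_*$ and $C$ with the following property. Let $T\ge T_*$, and let $\Sigma$ be a Hopf-invariant flow over $]-\infty,-T]$ which is a normal graph over $\Sigma^*$ of $C^4$ norm at most $\epsilon_0$. For each admissible $(\lambda,p)$, the operator $\mathcal L$ of $\Sigma$ has a right inverse $R$ of norm at most $C$. Furthermore, $R$ commutes with the elements of $G$ which preserve $\Sigma$.*

**Proof:** Suppose first that $\Sigma=\Sigma^*$. Identify the support of $\chi_N$ with part of the northern soliton using the coordinates $(x,y)$ of each strand. There the coefficients of the two linearised operators differ by $O(e^t)$. Moreover, $e^{-c|s|}\le Cw$ over this support, and the two weights are comparable where $\hat x\ge-1$.

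Using a fixed partition of unity in $\hat x$, write $F=F_N+F_S$, with $F_N$ supported in $\{\hat x\ge-1\}$ and $F_S$ in $\{\hat x\le1\}$. In the rotating frame, extend $e^{-\lambda\tau}F_N$ to be constant in time for $\tau\ge0$. Apply Lemma 3.2.2 to $F_N$ and multiply the result by $\chi_N$. Treat $F_S$ in the same way at the south pole, and let $R_0F$ be the sum.

The derivatives of the cut-off functions are $O(1/T)$, so that $\|\mathcal LR_0-\mathrm{Id}\|=O(1/T)$. For general $\Sigma$ this bound becomes $O(1/T+\epsilon_0)$. We take $R_0(\mathcal LR_0)^{-1}$ and average over the stabiliser of $\Sigma$ in $G$. $\square$

With $\Sigma$ as above, let $\mathcal N(f)$ denote the value of $V+H$ over the normal graph of $f$.

**Lemma 3.3.3.** *There is $\epsilon_1>0$, independent of $T$, with the following property. If $\|f_1\|_{2,\theta}\le\epsilon_1$ and $\|\mathcal N(f_1)\|_{\lambda,p}\le\epsilon_1$, then there is a unique $F$ with $\|F\|_{\lambda,p}\le2\epsilon_1$ such that $\mathcal N(f_1+RF)=0$. It satisfies $\|F\|_{\lambda,p}\le2\|\mathcal N(f_1)\|_{\lambda,p}$.*

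**Proof:** The coefficients of $D\mathcal N(f)-\mathcal L$ are $O(\|f\|_{2,\theta})$, and the weights are bounded. For small $\epsilon_1$, the map $F\mapsto F-\mathcal N(f_1+RF)$ therefore has Lipschitz constant at most $1/2$ over the given ball. $\square$

**3.4 - Exact flows.** We use two facts about curve shortening in surfaces.

- *Grayson's theorem* [12]. A closed embedded solution in a closed surface either shrinks to a point in finite time, or exists for all time with curvature tending smoothly to zero.
- *The Sturm property* [2]. The number of intersections of two distinct solutions does not increase, and it drops at every tangency. This also holds for arcs, as long as the end-points of each stay off the other.

**Theorem 3.4.1.** *There is a $G$-invariant, eternal curve shortening flow $\Gamma^0$ of closed embedded curves which, for $t\ll0$, is the normal graph over $\Gamma^*$ of a function of size $O(e^tw)$.*

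**Proof:** By (3.9), we may apply Lemma 3.3.3 to $\Sigma^*$ with $f_1=0$ and $(\lambda,p)=(1,1)$. The solution is $G$-invariant by uniqueness, and embedded by Lemma 3.3.1. By $\iota$-invariance, the curve always contains $P$ and $P'$. It therefore cannot shrink to a point, and Grayson's theorem completes the proof. $\square$

The lift of $\Gamma^0$ already proves Theorem 1.3.1 for $h=g$. To treat other metrics, we need a less symmetric flow.

For $t\ll0$, let $\Omega_t$ be the component of $\mathbb S^2\setminus\Gamma^0_t$ which lifts, in the $(x,r)$ plane, to the region between the first strand and its translate by $\pi/2$. We identify $\Omega_t$ with this lift, and we choose $\nu$ to point into it. Define
$$j_N:=e^{4\tau}\chi_Ne^{-U(s)},\qquad j:=j_N+\iota\cdot j_N,$$
where $s$ is the arc-length parameter of the northern soliton. Since $Le^{-U}=4e^{-U}$, and since $e^{-U}$ is $O(e^{-v|s|/2})$, along $\Gamma^0$ we have
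$$j_N=O(e^{4\tau}w),\qquad \mathcal Lj_N=O(e^{-T}e^{5\tau}w).\tag{3.10}$$

**Lemma 3.4.2.** *For all sufficiently small $\delta>0$ and all sufficiently large $T$, there is an $\iota$-invariant, eternal curve shortening flow $\Gamma$ of closed embedded curves which, for $t\le-T$, is the normal graph over $\Gamma^0$ of a function*
$$d=\delta j+O\big((\delta^2+\delta e^{-T})e^{5\tau}w\big).\tag{3.11}$$
*Let $C_t$ be the half of $\Gamma_t$ which joins $P$ to $P'$ and which passes near the north pole when $t\le-T$. The interior of $C_t$ lies in $\Omega_t$ whenever the latter is defined.*

**Proof:** By (3.10), $\mathcal N(\delta j)=O((\delta^2+\delta e^{-T})e^{5\tau}w)$ over the lift of $\Gamma^0$. Lemma 3.3.3, with $(\lambda,p)=(5,1)$, yields $d$. As before, $\Gamma$ is embedded and eternal.

Over the northern half of $\Gamma^0$, the function $d$ vanishes at $P$ and $P'$. It solves a homogeneous linear parabolic equation whose coefficients differ from those of $\mathcal L$ by $O(\delta)$.

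Choose a small $w_1>0$, independent of $\delta$ and $T$, such that $e^\tau w$ is a strict supersolution of this equation where $w\le w_1$. Where $w\ge w_1$, (3.11) shows that $d>0$. The quotient $d/(e^\tau w)$ tends uniformly to zero as $\tau\to-\infty$, and it cannot have a negative minimum. Hence $d\ge0$, and by the strong maximum principle $d>0$ away from the end-points.

By Lemma 3.3.1, $\Gamma_t$ and $\Gamma^0_t$ therefore meet only at $P$ and $P'$ for $t\le-T$. Both curves always contain these two points, so by the Sturm property they acquire no further intersections. $\square$

## 4 - Jacobi fields along the spiral.

**4.1 - Two Jacobi fields.** Let $\Sigma$ be the lift of the flow $\Gamma$ of Lemma 3.4.2, and let $R$ be its right inverse for $(\lambda,p)=(1,1)$. We define the following functions for $t\le-T$, and extend them to later times by solving the linear equations that they satisfy.

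First, let $J_0:=j_N-R\mathcal Lj_N$. By (3.10) and (3.11),
$$J_0=j_N+O\big((\delta+e^{-T})e^\tau w\big).$$
We now fix $\delta$ so small that $\int J_0$ has a positive lower bound at $\tau=0$ for all large $T$. Constants may henceforth depend on $\delta$. The field $J_0$ is Hopf-invariant and solves $\mathcal LJ_0=0$.

Next, let $z$ be the position vector in $\mathbb R^4=\mathbb C^2$. Along any mean curvature flow in $(\mathbb S^3,g)$,
$$\partial_t\nu=\nabla H+Hz,\qquad \Delta\nu=\nabla H-|A|^2\nu-Hz,$$
so that $\mathcal L(e^{2\tau}\nu)=2e^{2\tau}Hz$. With $b:=(1,-1)/\sqrt2\in\mathbb C^2$, define
$$J':=-R\big(2e^{2\tau}H\langle b,z\rangle\big),\qquad J_1:=e^{2\tau}\langle b,\nu\rangle+J'.$$
Then $\mathcal LJ_1=0$, and both $J'$ and $J_1$ are odd under $-\mathrm{Id}$. Since $H=O(w)$, we have, uniformly in $T$,
$$J_0,\ J'=O(e^\tau w)\qquad\text{for }\tau\le0.\tag{4.1}$$
Finally, over $T_0$,
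$$\psi:=\langle b,\partial_r\rangle=\cos(x)\cos(y)\in E_1.$$
This function vanishes over the fibre above $P'$.

We will show that, as $T\to\infty$, the spiral collapses onto the equator in bounded time, and that in doing so it sweeps the error term $J'$ into this fibre.

**4.2 - The collapse of the spiral.** In this section and the next, $o(1)$ refers to the limit $T\to\infty$.

**Lemma 4.2.1.** *There are a constant $t_*$ and times $t_T\in[-T,-T+t_*]$ with the following properties.*

*(1) The total curvature of $\Gamma_t$ is bounded over $[-T,t_T+1]$, independently of $T$.*

*(2) For each fixed $n$, over $[-T,t_T]$ an arc of $\Gamma_t$ through $P$ is a graph over $[-n,n]$ of $C^\infty$ size $o(1)$.*

*(3) The same holds over $[-T,t_T+1]$ for each fixed compact subinterval of $]-\pi/2,\pi/2[$.*

*(4) For each fixed $\eta>0$, over $[t_T+\eta,t_T+1]$ the whole of $\Gamma_t$ is a single graph over the equator of $C^\infty$ size $o(1)$.*

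**Proof:** We work over a time interval of fixed length starting at $-T$. Since $\mathcal L|H|\le0$ weakly and $H=O(w)$ at $\tau=0$, (3.1) bounds the total curvature over any such interval. This will give (1).

By Lemma 3.4.2, $C_t$ lifts to an arc in $\Omega_t$ from $(0,0)$ to $(\pi/2,0)$. By (3.8) and Theorem 3.4.1,
$$|r|\le Ce^{-cvT/2}\quad\text{over }\Omega_t\cap\{|x|\le vT/2\}.\tag{4.2}$$
The lines $\{x=x_1\}$ are geodesics. Thus $x\ge0$ over $C_t$, and the maximum $\xi(t)$ of $x$ over $C_t$ is non-increasing.

Initially, $C_t$ meets $\{x=x_1\}$ once for $0<x_1<\pi/2$, and twice for $\pi/2<x_1\le vT/2$. By the Sturm property these numbers do not increase. It follows that $C_t$ is always a graph over $[0,\pi/2[$. It also follows that, as long as $\xi(t)>x_1\in\,]\pi/2,vT/2]$, the part of $C_t$ in $\{x\le x_1\}$ consists of two graphs, over $[0,x_1]$ and $[\pi/2,x_1]$ respectively. The first graph extends across $P$ by $\iota$-symmetry.

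These graphs have $C^\infty$ size $o(1)$ over compact subsets of the interiors of their domains. Indeed, their heights are $o(1)$ by (4.2). A geodesic crossing this thin strip at an angle bounded away from zero meets the initial graph exactly once. By the Sturm property it is never tangent to a later one. The slopes are therefore $o(1)$, and the Schauder estimates give the higher derivatives.

Let $\mathcal F(t)$ be the area enclosed by the line $\{x=x_1\}$ and the part of $C_t$ to its right. As long as $\xi(t)$ exceeds $x_1$ by a fixed amount, both interior angles of this region are $\pi/2+o(1)$. The Gauss-Bonnet theorem then gives
$$\dot{\mathcal F}=4\mathcal F-\pi+o(1).\tag{4.3}$$

Since $\sigma$ exchanges the two sides of $\Gamma^0$, the region $\Omega_t$ has area $\pi/2$. It is invariant under $(x,r)\mapsto(\pi/2-x,-r)$, so that its part in $\{x>\pi/4\}$ has area $\pi/4$. Taking $x_1=\pi$, (3.11) therefore yields $\mathcal F(-T)\le\pi/4-\delta/C$.

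By (4.3), $\pi/4-\mathcal F$ grows exponentially while $\xi(t)>vT/2$. Since $\mathcal F\ge0$, the first time $t_T$ at which $\xi=vT/2$ is at most $-T+t_*$, for some $t_*$ independent of $T$. This proves (1), (2) and (3).

For $t\ge t_T$, (4.2) gives $\mathcal F=o(1)$ for every $x_1$. Applying (4.3) with $x_1$ arbitrarily close to $\pi/2$ shows that $\xi\le\pi/2+o(1)$ from some time $t_T+o(1)$ onwards. At that time, $\Gamma_t$ consists of a nearly flat graph together with an arc of diameter $o(1)$ near $P'$. By (1), this arc has length $o(1)$, so that $\Gamma_t$ has length at most $\pi+o(1)$.

The length of $\Gamma_t$ is never less than $\pi$, since it contains two antipodal points. The integral of $\kappa^2$ over all later times is therefore $o(1)$. In particular, $\int\kappa^2ds=o(1)$ at some time in $[t_T+\eta/4,t_T+\eta/2]$. The curve is then a graph over the equator of $C^1$ size $o(1)$, and (4) follows by parabolic regularity. $\square$

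**4.3 - Transversality.** For small $f\in C^{2,\theta}(T_0)$ and $k$ near $g$, define
$$\mathcal E(k,f):=\pi_+f-S\big(k,(1-\pi_+)f\big)\in E.$$
By Lemma 2.2.1(2), if $\mathcal E(k,f)=0$, then the mean curvature flow of $e[f]$ with respect to $k$ exists for all positive time and remains close to $\mathrm{CL}$. When $\Sigma_t=e[f]$, we identify Jacobi fields at time $t$ with the corresponding variations of $f$.

**Lemma 4.3.1.** *For sufficiently large $T$, there is a time $t_1>-T$ such that $\Sigma_{t_1}=e[f_*]$, where $f_*$ is small, $\mathcal E(g,f_*)=0$, and*
$$D_0:=D_2\mathcal E(g,f_*)J_0(t_1)\in\mathbb R\setminus\{0\},\qquad D_1:=D_2\mathcal E(g,f_*)J_1(t_1)\in E_1\setminus\{0\}.$$

**Proof:** Let $t_1:=t_T+\eta$, where $\eta\in\,]0,1[$ will be chosen independently of $T$. By Lemma 4.2.1(4), $f_*=o(1)$.

The function $f_*$ is fixed by $\iota$ and by the Hopf action, and these have no common fixed vector in $E$ other than $0$. By equivariance, $\mathcal E(g,f_*)=0$. Likewise, $D_0$ is even and $D_1$ is odd under $-\mathrm{Id}$, so that $D_0\in\mathbb R$ and $D_1\in E_1$. By Lemma 2.2.1(2),
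$$D_2\mathcal E(g,f_*)=\pi_++o(1).$$

We have $\mathcal L|J_0|\le0$ and $\mathcal L|J'|\le2e^{2\tau}|H|$ in the weak sense. By (3.1), (4.1) and Lemma 4.2.1(1), the $L^1$ norms of $J_0$ and $J'$ are bounded over $[-T,t_T+1]$, independently of $T$. By Lemma 4.2.1(4) and parabolic regularity, their $C^{2,\theta}$ norms at time $t_1$ are bounded in terms of $\eta$.

It thus suffices to bound $|\int J_0|$ and $|\int J_1\psi|$ away from zero at time $t_1$. The first bound is immediate, since $e^{-4\tau}\int J_0$ is constant by (3.1).

For the second, fix $n\ge\pi$. Let $\varphi\ge0$ be a standard cut-off function of $x/n$, supported in the graph of Lemma 4.2.1(2) and equal to $1$ where $|x|\le n/2$. Then $\partial_t\varphi+\Delta\varphi\le C/n^2+o(1)$. Over its support, $H=o(1)$ throughout $[-T,t_T]$, and $J'=o(1)$ at time $-T$ by (4.1). By (3.1) and Grönwall's inequality,
$$\int|J'|\varphi\le C/n^2+o(1)\quad\text{at time }t_T.$$
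Since $n$ is arbitrary, at time $t_T$ the integral of $|J'|$ over the part of this graph above $[-\pi/2,\pi/2]$ is $o(1)$.

Now fix $\eta'>0$. Repeat the argument over $[t_T,t_1]$, using Lemma 4.2.1(3) and a cut-off function supported in $]-\pi/2,\pi/2[$ and equal to $1$ where $|x|\le\pi/2-\eta'$. At time $t_1$, the integral of $|J'|$ over $\{|x|\le\pi/2-\eta'\}$ is then at most $C(\eta')\eta+o(1)$. Over the rest of the torus, $|\psi|\le\eta'$. Hence
$$\left|\int J'\psi\right|\le C(\eta')\eta+C\eta'+o(1),$$
where neither constant depends on $\eta$.

On the other hand, $\langle b,\nu\rangle=\pm\psi+o(1)$ at time $t_1$, and $e^{2\tau}\ge1$. Choosing first $\eta'$ and then $\eta$ sufficiently small, we obtain $|\int J_1\psi|\ge\frac12\int\psi^2$ for all large $T$. $\square$

We now fix $T$ and $t_1$, and allow all constants to depend on them.

## 5 - Perturbation theory.

**5.1 - Normalised metrics.** The sheets of $\Sigma_t$ accumulate exponentially fast on $T_0$ as $t\to-\infty$. To keep them apart, we must solve the linearised equation near $T_0$ exactly.

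Let $k$ be a metric near $g$ for which $T_0$ is minimal, and let $\mathcal J_k$ be the linearisation of $Q(k,\cdot)$ at $0$. It is conjugate to the Jacobi operator of $T_0$ by multiplication by a positive function, and is thus self-adjoint for some smooth measure.

The operators $e^{\mp cx}\mathcal J_ke^{\pm cx}$ are well-defined over $T_0$ and are mutually adjoint. They therefore have the same principal eigenvalue $\Lambda(k)$. Let $\phi_\pm$ be their positive principal eigenfunctions of mean $1$. These objects depend continuously on $k$, and for $k=g$ we have $\Lambda=c^2+4=cv$ and $\phi_\pm=1$.

We call $k$ *normalised* when $T_0$ is minimal and $\Lambda(k)=cv$. In this case the functions $e^{cvt\pm cx}\phi_\pm$ solve $\partial_tu=\mathcal J_ku$. Since $\Lambda(mk)=\Lambda(k)/m$, the second condition can always be achieved by multiplying $k$ by a constant $m$ close to $1$.

Fix a cut-off function $\chi_0(r)$ equal to $1$ near $0$. For small $f$, define the diffeomorphism
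$$\Theta[f](x,y,r):=\big(x,y,r+\chi_0(r)f(x,y)\big).$$

**5.2 - Ancient flows.**

**Lemma 5.2.1.** *For all normalised $k$ near $g$ and all small $a=(a_0,a_1)\in\mathbb R^2$, there is a mean curvature flow of embedded tori in $(\mathbb S^3,k)$, defined over $]-\infty,t_1]$, with bounded second fundamental form and with area comparable to $|t|$ as $t\to-\infty$. Its final slice is $e[f(k,a)]$, where $f$ is continuous into $C^{2,\theta}(T_0)$ and*
$$f(g,a)=f_*+a_0J_0(t_1)+a_1J_1(t_1)+o(|a|).\tag{5.1}$$
*Replacing $(k,a_1)$ by $((-\mathrm{Id})^*k,-a_1)$ replaces the flow by its image under $-\mathrm{Id}$.*

**Proof:** We first move the torus on which the sheets accumulate. Since $1$ is not an eigenvalue of $\Delta+4$, and since $E$ is the sum of the eigenspaces with eigenvalue greater than $1$, the map
$$m\mapsto\big((\partial_t-\Delta-4)m,\ \pi_+m|_{\tau=0}\big)$$
is an isomorphism between the Hölder spaces over $T_0\times\{\tau\le0\}$ with weight $e^\tau$. Since $Q(k,0)=0$, the implicit function theorem gives a solution $m=O(|a_1|e^\tau)$ of $\partial_tm=Q(k,m)$ with $\pi_+m|_{\tau=0}=a_1\psi$ (c.f. [9]). It is continuous in $k$ and smooth in $a_1$. For $k=g$, its derivative in $a_1$ at $0$ is $e^{2\tau}\psi$.

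Let $\mathcal C_s$ be the flow of the vector field $Y:=b-\langle b,z\rangle z$. Write $\mathcal C_{a_1e^{2\tau}}(T_0)=e[\tilde m]$, and define
$$\Psi_t:=\Theta[m-\tilde m]\circ\mathcal C_{a_1e^{2\tau}}.$$
Then $\Psi_t=\mathrm{Id}+O(|a_1|e^\tau)$, and $\Psi_t(T_0)=e[m]$ is a mean curvature flow for $k$. For $k=g$, the derivative of $\Psi_t$ in $a_1$ at $0$ is $e^{2\tau}Y$, whose normal component along $\Sigma$ is $e^{2\tau}\langle b,\nu\rangle$.

For a function $f$ over $\Sigma$, let $\mathcal N(f,k,a_1)$ be the value of $V+H$, computed with respect to $k$, over the image under $\Psi_t$ of the normal graph of $f$.

We next correct the sheets. By (3.7), $e^\tau\le Cw^{1/5}$. Thus, by (3.8), Theorem 3.4.1 and (3.11), where $w$ is small each strand of $\Sigma$ is the graph in the $r$ direction of
$$e^{c(\hat x+vt)}-e^{c(-\hat x+vt)}+O(w^{6/5}).$$
Add to this function
$$e^{c(\hat x+vt)}(\phi_+-1)-e^{c(-\hat x+vt)}(\phi_--1),$$
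multiplied by a fixed cut-off function of $w$ which equals $1$ near $w=0$ and is supported in this region. The result is the normal graph over $\Sigma$ of a function $f_k$. This function is continuous in $k$ for the norms with weight $w$, and $f_g=0$. Define
$$f_1:=f_k+a_0J_0+a_1J'.$$

We claim that, uniformly in $(k,a)$,
$$\mathcal N(f_1,k,a_1)=O(w^{6/5}).\tag{5.2}$$
Only the region where $w$ is small is in question. There the equation for a graph $r=u$ has the form $\partial_tu=\tilde Q(u)$, where $\tilde Q(0)=0$ because $\Psi_t(T_0)$ is a mean curvature flow. For $u=O(w)$, it follows that
$$\tilde Q(u)=\mathcal J_ku+O(|a_1|e^\tau w+w^2).$$
By construction and by (4.1), our graph differs by $O(w^{6/5})$ from an exact solution of $\partial_tu=\mathcal J_ku$. This proves (5.2).

In the unweighted norm, $\mathcal N(f_1,k,a_1)$ is continuous in $(k,a)$ and vanishes at $(g,0)$. Interpolating with (5.2), the same holds in the norm $\|\cdot\|_{0,11/10}$.

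When $k=g$, the same computation gives the bound $O(|a|w^{6/5})$ in (5.2). The unweighted norm is then $O(|a|^2)$, because the first variation of the flow is the Jacobi field $a_0J_0+a_1J_1$. Interpolating again,
$$\|\mathcal N(f_1,g,a_1)\|_{0,11/10}=O(|a|^{13/12}).\tag{5.3}$$

The coefficients of $D_1\mathcal N(f,k,a_1)$ depend continuously on $(f,k,a_1)$ in the unweighted Hölder norms. The proof of Lemma 3.3.3, with $(\lambda,p)=(0,11/10)$, therefore yields a solution of
$$\mathcal N(f_1+RF,k,a_1)=0,$$
where $F$ is continuous in $(k,a)$. By (5.3), $F=o(|a|)$ when $k=g$.

Before $\Psi_t$ is applied, these surfaces are normal graphs over $\Sigma^*$ of size $O(\delta+e^{-T})w$, provided that $(k,a)$ is close enough to $(g,0)$. Since $\delta$ was chosen small and $T$ large, they are embedded by Lemma 3.3.1. They have bounded curvature, and their area is comparable to that of $\Sigma_t^*$.

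We have thus constructed the flow for $t\le-T$. It is smooth by parabolic regularity. Continuous and differentiable dependence on the data over the compact interval $[-T,t_1]$ extends it to time $t_1$, keeps it embedded, and yields (5.1). Finally, every step above commutes with $-\mathrm{Id}$, since $J_0$ is even whilst $J'$, $\psi$ and $Y$ change sign. $\square$

**5.3 - The Borsuk-Ulam argument.**

**Proof of Theorem 1.3.1:** For normalised $k$, define
$$\Xi(k,a):=\mathcal E\big(k,f(k,a)\big)=(\Xi_0,\Xi_1)\in\mathbb R\oplus E_1.$$
By Lemmas 4.3.1 and 5.2.1,
$$\Xi(g,a)=(a_0D_0,\ a_1D_1)+o(|a|).$$
There is therefore $\epsilon>0$ such that, over the square $[-\epsilon,\epsilon]^2$,
$$a_0D_0\,\Xi_0>0\ \text{ where }|a_0|=\epsilon,\qquad a_1\langle D_1,\Xi_1\rangle>0\ \text{ where }|a_1|=\epsilon.\tag{5.4}$$
By continuity, (5.4) holds for all normalised $k$ near $g$.

Now let $h$ be exceptional and close to $g$. For $M\in\mathrm{SU}(2)\subseteq\mathrm{SO}(4)$, let $Me[f_M]$ be the element of $\mathcal A_h$ lying over $MT_0$. It is minimal. Let $k_M$ be the normalised constant multiple of $(M\circ\Theta[f_M])^*h$.

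The metrics $k_M$ depend continuously on $M$, and by Theorem 1.2.1 they tend uniformly to $g$ as $h\to g$. Since $(-M)T_0=MT_0$, we have $k_{-M}=(-\mathrm{Id})^*k_M$. Under the involution $(M,a_1)\mapsto(-M,-a_1)$, the function $\Xi_0(k_M,a)$ is therefore even and $\Xi_1(k_M,a)$ is odd.

Identify the set of pairs $(M,a_1)\in\mathrm{SU}(2)\times[-\epsilon,\epsilon]$ with a closed band about the equator of $\mathbb S^4$, so that this involution becomes the antipodal map. By (5.4), interpolating to $\pm D_1$ over the two caps extends $\Xi_1$ to a map
$$\mathbb S^4\times[-\epsilon,\epsilon]\to E_1\cong\mathbb R^4$$
which is odd in the first variable and has no zeroes over the closed caps. Here the second variable is $a_0$.

Approximate this map by smooth odd maps which are transverse to $0$, as are their restrictions to $a_0=\pm\epsilon$. The zero set of each approximation descends to a compact $1$-manifold in $\mathbb{RP}^4\times[-\epsilon,\epsilon]$. By the Borsuk-Ulam theorem, in its mod $2$ form, this manifold has an odd number of boundary points at each end. One of its arcs therefore joins the two ends, and by (5.4) the function $\Xi_0$ vanishes somewhere along this arc. Passing to the limit, we obtain $(M,a)$ such that $\Xi(k_M,a)=0$.

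By Lemma 2.2.1(2), the corresponding flow of Lemma 5.2.1 continues for all time as a flow of embedded tori close to $\mathrm{CL}$. It is thus eternal, it has bounded second fundamental form, and its area is comparable to $|t|$ as $t\to-\infty$. Since $k_M$ is homothetic to $h$, this completes the proof. $\square$

**Proof of Theorem 1.1.2:** Let $h$ be close to $g$. If $h$ is not exceptional, then some element of $\mathcal A_h$ is not minimal, and the bounded flow through it is non-trivial. If $h$ is exceptional, then the flow of Theorem 1.3.1 is non-trivial, since its area is unbounded. $\square$

## A - Function spaces.

Fix $\theta\in\,]0,1[$. The flows over which we define norms have uniformly bounded geometry. We denote by $\|f\|_{l,\theta}$ the supremum, over all backward parabolic cylinders of a fixed small size, of the parabolic Hölder norm $C^{l+\theta,(l+\theta)/2}$ of $f$. We take $l=2$ for unknowns and $l=0$ for source terms.

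Each weight that we use varies by a bounded factor over such a cylinder. The corresponding weighted norm is obtained by dividing each local norm by the value of the weight at the centre before taking the supremum. In particular, a function of norm $a$ for the weight $1$ and of norm $a'$ for the weight $w^{6/5}$ has norm at most $a^{1/12}(a')^{11/12}$ for the weight $w^{11/10}$.

Functions over normal graphs are identified with functions over the underlying flow. Estimates of the form $O(\cdot)$ for functions are understood to hold for derivatives as well. For solutions of parabolic equations, the bounds on higher derivatives follow from the interior Schauder estimates.

## B - Bibliography.

[1] Ambrozio L., Marques F. C., Neves A., Riemannian metrics on the sphere with Zoll families of minimal hypersurfaces, arXiv:2112.01448

[2] Angenent S., Parabolic equations for curves on surfaces II, *Ann. of Math.*, **133**, (1991), 171–215

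[3] Brendle S., Embedded minimal tori in $S^3$ and the Lawson conjecture, *Acta Math.*, **211**, (2013), 177–190

[4] Bryan P., Louie J., Classification of convex ancient solutions to curve shortening flow on the sphere, arXiv:1408.5523

[5] Charyyev J., A compact non-convex ancient curve shortening flow, arXiv:2204.05978

[6] Chen J., Allen–Cahn and mean curvature flows from Clifford hypersurfaces to equators, arXiv:2610.20453

[7] Chen J., Gaspar P., Mean curvature flow and low energy solutions of the parabolic Allen–Cahn equation on the three-sphere, *J. Geom. Anal.*, **33**, (2023)

[8] Choi H. I., Schoen R., The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature, *Invent. Math.*, **81**, (1985), 387–394

[9] Choi K., Mantoulidis C., Ancient gradient flows of elliptic functionals and Morse index, *Amer. J. Math.*, **144**, (2022)

[10] Chu A. C.-P., Li Y., Existence of 5 minimal tori in 3-spheres of positive Ricci curvature, arXiv:2409.09315

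[11] dos Reis H. F. S., Tenenblat K., Soliton solutions to the curve shortening flow on the sphere, *Proc. Amer. Math. Soc.*, **147**, (2019), 4955–4967

[12] Grayson M., Shortening embedded curves, *Ann. of Math.*, **129**, (1989), 71–111

[13] Hamel F., Nadirashvili N., Entire solutions of the KPP equation, *Comm. Pure Appl. Math.*, **52**, (1999), 1255–1276

[14] Henry D., *Geometric theory of semilinear parabolic equations*, Lecture Notes in Mathematics, **840**, Springer, (1981)

[15] Hungerbühler N., Smoczyk K., Soliton solutions for the mean curvature flow, *Differential Integral Equations*, **13**, (2000), 1321–1345

[16] Li X., Wang Z., Existence of embedded minimal tori in three-spheres with positive Ricci curvature, arXiv:2409.10391

[17] Lunardi A., *Analytic semigroups and optimal regularity in parabolic problems*, Birkhäuser, (1995)

[18] Magaño C. V. S., Smith G., On eternal mean curvature flows of tori in perturbations of the unit sphere, arXiv:2004.00054

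[19] Magliaro M., Mari L., Roing F., Savas-Halilaj A., On mean curvature flow solitons in the sphere, arXiv:2502.09199

[20] Mramor A., Payne A., Ancient and eternal solutions to mean curvature flow from minimal surfaces, *Math. Ann.*, **380**, (2021)

[21] Pinkall U., Hopf tori in $S^3$, *Invent. Math.*, **81**, (1985), 379–386

[22] Sattinger D. H., On the stability of waves of nonlinear parabolic systems, *Adv. Math.*, **22**, (1976), 312–355

[23] White B., The space of minimal submanifolds for varying riemannian metrics, *Indiana Univ. Math. J.*, **40**, (1991), 161–200

[24] Zhang Y., Olson C., Khan I., Angenent S., Nonconvex ancient solutions to curve shortening flow, arXiv:2204.05253
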